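# On the first non-vanishing cohomology of the finite classical groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a simply connected group of type $A_{n-1}$, $B_n$, $C_n$ or $D_n$ over an algebraically closed field $k$ of characteristic $p$, and let $G(\sigma)$ be a corresponding finite classical group over $\mathbb F_q$. The problem of finding the least $i>0$ with $H^i(G(\sigma),k)\neq0$ goes back to Quillen. For fixed $p$, the known lower bounds have order $n+\log q$, while the known classes for $GL_n(\mathbb F_q)$ have degree of order $n\log q$. We prove the lower bound $(1-o(1))\,n\log q/\log n$, as $\log n/\log p$ and $\log q/\log n$ tend to infinity, and show that it is sharp. For $n=p^s-1$ and $q=p^{st}$, the group $SL_n(\mathbb F_q)$ has non-zero cohomology in degree $t(n-1)$, and this is the first such positive degree if $t=1$, or if $s\geq20$ and $t\geq3$. The main step is a vanishing theorem for $H^i(G_r,H^0(\lambda))$, which also reduces the number of Frobenius twists needed to reach generic cohomology.

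## 1. Introduction

Let $G$ be a simple algebraic group over an algebraically closed field $k$ of characteristic $p>0$, and let $G(\sigma)$ be a finite group of Lie type obtained from it, over a field of $q=p^r$ elements. Since the work of Cline, Parshall, Scott and van der Kallen [CPSvdK], the cohomology of $G(\sigma)$ has been studied by comparing it with that of $G$. The basic question is how far the two agree. For the trivial module, $G$ has no cohomology in positive degrees, and so one is asking for
$$d(G(\sigma))=\min\{i>0: H^i(G(\sigma),k)\neq0\}.$$

Quillen [Qui72] showed that $d(GL_n(\mathbb F_q))\geq r(p-1)$. Bounds of this kind were obtained for other types in [Fri76, Hil80], and were improved in [FP83, BNP14]. They are linear in $r$ and do not grow with the rank. When $p$ exceeds the Coxeter number $h$, Bendel, Nakano and Pillen [BNP12a, BNP12b] found $d(G(\sigma))$ exactly in many cases, and Sprehn [Spr15] constructed classes of degree $r(2p-3)$ for $p\geq h$.

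For $p<h$ much less is known. Homological stability gives
$$d(GL_n(\mathbb F_q))\geq n+r(p-1)-2\qquad(q\neq2), \tag{1.0.1}$$
by Galatius, Kupers and Randal-Williams [GKRW]; see also Sprehn and Wahl [SW20], who treat the other classical groups too. In the opposite direction, Lahtinen and Sprehn [LS18] constructed non-zero classes for $GL_n(\mathbb F_q)$ in degrees of order $nr$, for fixed $p$. These results leave open whether the rank and the degree of the field contribute additively or multiplicatively.

Our purpose is to show that, for the special linear groups, neither is correct in general. Let $G$ be simply connected of type $A_{n-1}$, $B_n$, $C_n$ or $D_n$, and put $s=\lceil\log_pn\rceil$. We prove that, for every $p$ and every integer $u\geq0$,
$$d(G(\sigma))\ \geq\ n\left(1-\Big(\frac{p+1}{2p}\Big)^{u}\right)\left\lfloor\frac r{s+u}\right\rfloor, \tag{1.0.2}$$
and that twice this bound holds for $GL_n(\mathbb F_q)$. As $s$ and $r/s$ tend to infinity, (1.0.2) gives
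$$d(G(\sigma))\geq(1-o(1))\,\frac{n\log q}{\log n}.$$
Both the logarithm and the constant are best possible. Indeed, if $n=p^s-1\geq2$ and $q=p^{st}$, then $H^{t(n-1)}(SL_n(\mathbb F_q),k)\neq0$, and
$$d(SL_n(\mathbb F_q))=t(n-1)=(n-1)\,\frac{\log q}{\log(n+1)} \tag{1.0.3}$$
provided that $t=1$, or that $s\geq20$ and $t\geq3$. This solves the problem exactly for groups of arbitrarily large rank in every characteristic. The groups with $s=1$ have $p>h$, and belong to the setting of [BNP12a].

The general strategy is due to Bendel, Nakano and Pillen. One filters $\operatorname{Ind}_{G(\sigma)}^Gk$, and controls the factors through the cohomology of Frobenius kernels with coefficients in induced modules. Radu [Rad21] carries this out in degree one for the Ree groups of type $F_4$. Here the degree and the rank are both unbounded. Besides weight counting in the manner of [Qui72, CPSvdK], we use the vanishing lemmas of functor cohomology [FS97, FFSS, Tou18]. The new point is that these lemmas force a contribution of about $n$ to the degree from every run of about $\log_pn$ Frobenius twists, and that the contributions can be added.

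The paper is arranged as follows. Section 2 fixes notation and collects facts about filtrations and polynomial modules. In Section 3 we prove the vanishing theorem for Frobenius kernels (Theorem 3.3.1 and Corollary 3.3.2). Section 4 concerns the finite groups. In Subsection 4.1 we compare their cohomology with that of $G$, for arbitrary coefficients (Theorem 4.1.1), and deduce (1.0.2) (Corollary 4.1.2). In Subsection 4.2 we prove (1.0.3) (Theorem 4.2.5).

## 2. Preliminaries

### 2.1. Notation

We follow the conventions of [Jan03]. Unless we say otherwise, $G$ is either $PGL_n$ or a simply connected group of type $A_{n-1}$, $B_n$, $C_n$ or $D_n$, with $n\geq2$ (and $n\geq4$ in type $D$). It is split over $\mathbb F_p$, with Frobenius map $F$ and Frobenius kernels $G_r$. We write $M^{(r)}$ for the twist of a module $M$ by $F^r$.

Let $T$ be a split maximal torus, let $B=TU$ be the Borel subgroup of the negative roots, and let $W$ be the Weyl group. For $\lambda$ in the set $X_+$ of dominant weights, $H^0(\lambda)$, $V(\lambda)$ and $L(\lambda)$ are the induced, Weyl and simple modules, and $\lambda^*=-w_0\lambda$. The dominant $W$-conjugate of a weight $\eta$ is denoted by $\bar\eta$.

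Weights are written in the usual coordinates $\epsilon_1,\dots,\epsilon_n$, and we put $|\mu|=\sum_i|\mu_i|$. For $PGL_n$, the weights are the integer vectors with sum zero. For $SL_n$, they are integer vectors modulo $\mathbf 1=(1,\dots,1)$, and $|\mu|$ means the minimum over all representatives. In each case $|\cdot|$ extends to a $W$-invariant norm. Roots have norm at most $2$, and non-zero weights have norm at least $1$. For a finite-dimensional module $M$, let $|M|$ be the largest norm of a weight of $M$.

For $\mu\in\mathbb Z^n$ we put
$$a(\mu)=\sum_i\max(\mu_i,0),\qquad b(\mu)=\sum_i\max(-\mu_i,0),\qquad \Sigma(\mu)=a(\mu)-b(\mu).$$
If $\nu\leq\mu$ are dominant, then $\nu$ lies in the convex hull of $W\mu$. Hence $|\nu|\leq|\mu|$ and, for $GL_n$, also $b(\nu)\leq b(\mu)$.

Let $\sigma=F^r\circ\theta$. Here $\theta$ is the identity, or the graph automorphism acting on weights by $\mu\mapsto\mu^*$ in type $A$ and by changing the sign of $\mu_n$ in type $D$. It preserves the norm. Put $q=p^r$, and let $G(\sigma)$ be the group of fixed points of $\sigma$.

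Finally, set
$$s=\lceil\log_pn\rceil,\qquad\vartheta=\frac{p+1}{2p}\leq\frac34,\qquad K=\begin{cases}2n&\text{if }G=PGL_n,\\ n&\text{otherwise,}\end{cases}$$
and, for $r\geq0$,
$$D(r)=\max_{u\geq0}\ K(1-\vartheta^u)\left\lfloor\frac r{s+u}\right\rfloor .$$

**Weights in the cohomology of $U$.** Every weight of $H^j(U,k)$, $H^j(U_r,k)$ or $H^j(U(\mathbb F_q),k)$ has the form
$$\gamma=\sum_lp^{e_l}\alpha_l, \tag{2.1.1}$$
where the $\alpha_l$ are positive roots, and the terms carry degrees $d_l\in\{1,2\}$ with $\sum_ld_l=j$. In particular, there are at most $j$ terms. For $U_r$, we also have
$$p^{e_l}\leq d_l\,p^r/2. \tag{2.1.2}$$
For $U(\mathbb F_q)$, the weights are to be read as characters of $T(\mathbb F_q)$. These facts follow from a central series of $U$ and the cohomology of the additive group; see [CPSvdK] and [Jan03, I.4.27].

### 2.2. Filtrations

In this subsection $G$ may be any split connected reductive group. The $G\times G$-module $k[G]$ is a direct sum over the cosets of the root lattice. Each summand has an ascending filtration with factors $H^0(\eta)\boxtimes H^0(\eta^*)$, one for each dominant $\eta$ in the coset, in an order compatible with dominance [Jan03, II.4.20].

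**Lemma 2.2.1.** *Let $M$ and $N$ be finite-dimensional $G$-modules with $\operatorname{Ext}^i_G(M^{(r)},N)\neq0$. Then there are $\eta\in X_+$ and $j\leq i$ such that*
$$\operatorname{Ext}^j_G(V(\eta)^{(r)},N)\neq0\qquad\text{and}\qquad\operatorname{Ext}^{i-j}_G(M,H^0(\eta))\neq0.$$

*Proof.* Twist the action of the second factor of $G\times G$ on $k[G]$ by $F^r$, and tensor with $M^*\boxtimes N$. The cohomology of the first factor is concentrated in degree zero, where it is $(M^*)^{(r)}\otimes N$. So the cohomology of $G\times G$ is $\operatorname{Ext}^\bullet_G(M^{(r)},N)$. Some factor of the filtration of $k[G]$ must contribute in degree $i$, and the Künneth formula gives the result. ∎

For a Steinberg endomorphism $\sigma$ of $G$, the Lang map identifies $G/G(\sigma)$ with $G$. The same filtration therefore gives the following result of [BNP12a] and [BNP+12, Proposition 3.1.2], whose proof applies equally to reductive groups.

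**Theorem 2.2.2.** *The module $\mathcal G=\operatorname{Ind}_{G(\sigma)}^Gk$ is a direct sum over the cosets of the root lattice. Each summand has an ascending filtration with factors $H^0(\nu)\otimes H^0(\nu^*)^{(\sigma)}$, one for each dominant $\nu$ in the coset, in an order compatible with dominance. For every $G$-module $M$, we have $H^\bullet(G(\sigma),M)\cong H^\bullet(G,M\otimes\mathcal G)$, and restriction corresponds to the inclusion $k\subset\mathcal G$.*

### 2.3. Polynomial modules

In this subsection the group is $GL_n$. A dominant weight is uniquely of the form $\eta=\eta_++\eta_-^*$, where $\eta_+$ and $\eta_-$ are partitions of $a(\eta)$ and $b(\eta)$.

**Lemma 2.3.1.** *The module $V(\eta_+)\otimes V(\eta_-^*)$ contains $V(\eta)$, and the quotient has a filtration by Weyl modules $V(\mu)$ with $a(\mu)<a(\eta)$. Dually, $H^0(\eta_+)\otimes H^0(\eta_-^*)$ maps onto $H^0(\eta)$, and the kernel has a filtration by modules $H^0(\mu)$ with $a(\mu)<a(\eta)$.*

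*Proof.* The tensor product has a Weyl filtration [Jan03, II.4.21], and its highest weight $\eta$ has multiplicity one. If $V(\mu)$ is a factor, then $\mu$ is the sum of $\eta_+$ and a weight of $V(\eta_-^*)$. So $\mu_i\leq(\eta_+)_i$ for all $i$. Thus $a(\mu)\leq a(\eta)$, with equality only if $\mu_+=\eta_+$. In the same way $b(\mu)\leq b(\eta)$, with equality only if $\mu_-=\eta_-$. Since $\Sigma(\mu)=\Sigma(\eta)$, the claim follows. ∎

**Lemma 2.3.2.** *Suppose that every weight of the finite-dimensional module $M$ has at most $e$ positive entries, and that the dominant weight $\mu$ has $\ell$ positive entries. Then $\operatorname{Ext}^i_{GL_n}(M,H^0(\mu))=0$ for $i<\ell-e$.*

*Proof.* This group is $\operatorname{Ext}^i_B(M,\mu)$. If it is non-zero, then $\mu=\eta-\gamma$ for a weight $\eta$ of $M$ and a weight $\gamma$ of $H^i(U,k)$. By (2.1.1), $\gamma$ has at most $i$ negative entries. Hence $\ell\leq e+i$. ∎

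Let $\mathcal P$ be the category of strict polynomial functors [FS97]. Every finite-dimensional polynomial $GL_n$-module is the value on $k^n$ of such a functor. By the weights of a functor, we mean the weights of its values on all the spaces $k^m$.

**Lemma 2.3.3.** *Let $A,A'\in\mathcal P$. The evaluation map*
$$\operatorname{Ext}^i_{\mathcal P}(A,A')\to\operatorname{Ext}^i_{GL_n}(A(k^n),A'(k^n))$$
*is bijective in each of the following cases.*

(a) *Every weight of $A$ has at most $e$ non-zero entries, and $i<n-e$.*

(b) *Every weight of $A$ and of $A'$ has at most $e$ non-zero entries, and $i\leq2(n-e)$.*

*Proof.* We may assume that $A$ and $A'$ are homogeneous of the same degree $d$. Regard them as modules for the Schur algebra $S=S(m,d)$, where $m\geq n,d$. Evaluation on $k^n$ is multiplication by an idempotent $\xi$ with $\xi S\xi=S(n,d)$. Extensions over Schur algebras agree with extensions over the general linear groups [Don86].

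The simple modules killed by $\xi$ are labelled by the partitions with more than $n$ parts, and these form an ideal for the dominance order. So $J=S\xi S$ belongs to a heredity chain of $S$. By the theory of quasi-hereditary algebras [CPS88], we have $J\cong S\xi\otimes^{\mathbb L}_{\xi S\xi}\xi S$. Moreover, $S/J$ has a bimodule filtration with factors $V(\mu)\otimes H^0(\mu)^*$, where $\mu$ has more than $n$ parts.

Apply $R\operatorname{Hom}_S(-\otimes^{\mathbb L}_SA,A')$ to $0\to J\to S\to S/J\to0$. We obtain an exact sequence
$$C^i\to\operatorname{Ext}^i_{\mathcal P}(A,A')\to\operatorname{Ext}^i_{GL_n}(A(k^n),A'(k^n))\to C^{i+1},$$
in which $C^i$ is filtered by subquotients of the spaces
$$\operatorname{Ext}^j_S(A,H^0(\mu))\otimes\operatorname{Ext}^{i-j}_S(V(\mu),A'),$$
with $\mu$ having more than $n$ parts. By Lemma 2.3.2 for $GL_m$, the first factor vanishes for $j<n+1-e$. This proves (a). In case (b), contravariant duality shows that the second factor vanishes for $i-j<n+1-e$. So $C^i=0$ for $i<2(n+1-e)$. ∎

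The next lemma is well known. Part (a) is a form of Pirashvili's vanishing lemma [FS97, FFSS], and results such as (b) are studied in [Tou18].

**Lemma 2.3.4.** *Let $Y,Y',A,A'\in\mathcal P$, with $A$ and $A'$ homogeneous.*

(a) *If $p^r$ does not divide $\deg A'$, then $\operatorname{Ext}^\bullet_{\mathcal P}(Y^{(r)},Y'\otimes A')=0$.*

(b) *If $\deg A=\deg A'<p^r$, then the cup product is an isomorphism*
$$\operatorname{Ext}^\bullet_{\mathcal P}(Y^{(r)},Y'^{(r)})\otimes\operatorname{Ext}^\bullet_{\mathcal P}(A,A')\cong\operatorname{Ext}^\bullet_{\mathcal P}(Y^{(r)}\otimes A,\,Y'^{(r)}\otimes A').$$

*Proof.* By the sum–diagonal adjunction [FFSS, §1], $\operatorname{Ext}_{\mathcal P}(C,C'\otimes A')$ is the Ext group of bifunctors from $C(E_1\oplus E_2)$ to $C'(E_1)\otimes A'(E_2)$. Only the summand of $C(E_1\oplus E_2)$ whose degree in $E_2$ is $\deg A'$ contributes. All degrees of $Y^{(r)}(E_1\oplus E_2)$ in $E_2$ are divisible by $p^r$. So this summand is zero in case (a). In case (b) it is $Y^{(r)}(E_1)\otimes A(E_2)$, and the Künneth formula applies. ∎

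## 3. Cohomology for the Frobenius kernels

For $\nu,\lambda\in X_+$ and $r\geq0$, define
$$c_r(\nu,\lambda)=\min\{i:\operatorname{Ext}^i_G(V(\nu)^{(r)},H^0(\lambda))\neq0\},$$
with the value $\infty$ if there is no such $i$. If $\lambda\neq0$, then $H^\bullet(G,H^0(\lambda))=0$, so that $c_r(0,\lambda)=\infty$. Lemma 2.2.1 therefore gives, for $\lambda\neq0$,
$$c_{r+r'}(\nu,\lambda)\geq\min_{\eta\neq0}\big(c_{r'}(\nu,\eta)+c_r(\eta,\lambda)\big). \tag{3.0.1}$$
We prove two lower bounds for $c_r$ and then combine them. The first is useful when $\nu$ is large, and the second when $\nu$ and $\lambda$ are small.

### 3.1. A weight estimate

**Lemma 3.1.1.** *Let $G$ be split connected reductive, let $\nu\in X_+$, and let $\lambda$ be any weight. If $\operatorname{Ext}^i_B(V(\nu)^{(r)},\lambda)\neq0$, then there are $j\leq i$, a weight $\gamma$ of $H^j(U_r,k)$ and a weight $\eta$ such that*
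$$p^r\eta=\lambda+\gamma\qquad\text{and}\qquad\nu\leq\bar\eta .$$

*Proof.* Consider the Lyndon–Hochschild–Serre (LHS) spectral sequence for $B_r\lhd B$. For some $j\leq i$, it gives a weight $p^r\eta$ of
$$H^j(B_r,\lambda)=(H^j(U_r,k)\otimes\lambda)^{T_r}$$
with $\operatorname{Ext}^{i-j}_B(V(\nu),\eta)\neq0$. Then some $R^l\operatorname{Ind}_B^G\eta$ has a composition factor $L(\mu)$ with $\operatorname{Ext}^\bullet_G(V(\nu),L(\mu))\neq0$, and this forces $\nu\leq\mu$.

Choose $w\in W$ with $w(\eta+\rho)$ dominant, where $\rho$ is the half sum of the positive roots. By the strong linkage principle [Jan03, II.6.13], $\mu\leq w(\eta+\rho)-\rho\leq w\eta\leq\bar\eta$. ∎

**Proposition 3.1.2.** *If $M$ is finite-dimensional and $\operatorname{Ext}^i_G(V(\nu)^{(r)},M)\neq0$, then $i\geq|\nu|-|M|/p^r$. In particular,*
$$c_r(\nu,\lambda)\geq|\nu|-|\lambda|/p^r. \tag{3.1.1}$$

*Proof.* The Ext group may be computed over $B$, so Lemma 3.1.1 applies to some weight $\lambda$ of $M$. By (2.1.1) and (2.1.2), $|\gamma|\leq jp^r$. Hence $|\nu|\leq|\eta|\leq j+|M|/p^r$. ∎

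### 3.2. Small weights

We begin with two lemmas for $GL_n$.

**Lemma 3.2.1.** *Let $N$ and $N'$ be polynomial $GL_n$-modules, with $N'$ homogeneous of degree not divisible by $p^r$. Then, for every dominant $\eta$,*
$$\operatorname{Ext}^i_{GL_n}(V(\eta)^{(r)},N\otimes N')=0\qquad\text{for }i<n-a(\eta).$$

*Proof.* We may assume that $N$ and $N'$ are finite-dimensional. Put $Z=V(\eta_+)\otimes V(\eta_-^*)$. Then
$$\operatorname{Ext}^i_{GL_n}(Z^{(r)},N\otimes N')\cong\operatorname{Ext}^i_{GL_n}\big(V(\eta_+)^{(r)},H^0(\eta_-)^{(r)}\otimes N\otimes N'\big).$$
The weights of the functor $V(\eta_+)^{(r)}$ have at most $a(\eta)$ non-zero entries. By Lemmas 2.3.3(a) and 2.3.4(a), this group vanishes for $i<n-a(\eta)$.

By Lemma 2.3.1 and induction on $a(\eta)$, the group $\operatorname{Ext}^{i+1}_{GL_n}((Z/V(\eta))^{(r)},N\otimes N')$ vanishes for the same $i$. The long exact sequence completes the proof. ∎

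**Lemma 3.2.2.** *Let $\nu$ and $\lambda$ be dominant weights of $GL_n$ with $\Sigma(\nu)=\Sigma(\lambda)=0$ and $0<a(\lambda)<p^r$. Then*
$$\operatorname{Ext}^i_{GL_n}(V(\nu)^{(r)},H^0(\lambda))=0\qquad\text{for }i<2\big(n-a(\nu)-a(\lambda)\big).$$

*Proof.* We use induction on $e=a(\nu)+a(\lambda)$. Put
$$Z=V(\nu_+)\otimes V(\nu_-^*),\qquad M=H^0(\lambda_+)\otimes H^0(\lambda_-^*),$$
and let $M_0=\operatorname{Hom}_{GL_n}(V(\lambda_-),H^0(\lambda_+))$ be the space of invariants in $M$. We have
$$\operatorname{Ext}^i_{GL_n}(Z^{(r)},M)\cong\operatorname{Ext}^i_{GL_n}\big(V(\nu_+)^{(r)}\otimes V(\lambda_-),\ H^0(\nu_-)^{(r)}\otimes H^0(\lambda_+)\big).$$
Both arguments on the right are values of functors whose weights have at most $e$ non-zero entries. There are no higher extensions from a Weyl module to an induced module. So Lemmas 2.3.3(b) and 2.3.4(b) show that
$$\operatorname{Ext}^i_{GL_n}(Z^{(r)},M_0)\to\operatorname{Ext}^i_{GL_n}(Z^{(r)},M)$$
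is bijective for $i\leq2(n-e)$.

Now fix $i<2(n-e)$. We have just shown that $\operatorname{Ext}^i_{GL_n}(Z^{(r)},M/M_0)=0$. The module $M/M_0$ has a good filtration with no trivial factor. By Lemma 2.3.1, it maps onto $H^0(\lambda)$, and the kernel $M_1$ is filtered by modules $H^0(\mu)$ with $0<a(\mu)<a(\lambda)$. Likewise, $Z/V(\nu)$ is filtered by modules $V(\mu)$ with $a(\mu)<a(\nu)$. By induction,
$$\operatorname{Ext}^{i+1}_{GL_n}(Z^{(r)},M_1)=0\qquad\text{and}\qquad\operatorname{Ext}^{i+1}_{GL_n}((Z/V(\nu))^{(r)},H^0(\lambda))=0.$$
The first equality gives $\operatorname{Ext}^i_{GL_n}(Z^{(r)},H^0(\lambda))=0$, and the second then gives the lemma. ∎

We return to the groups $G$ of Subsection 2.1.

**Proposition 3.2.3.** *Let $r\geq s$ and $\nu,\lambda\in X_+$, with $\lambda\neq0$. Then*
$$c_r(\nu,\lambda)\geq K-|\nu|-|\lambda|. \tag{3.2.1}$$

*Proof.* We may assume that $|\lambda|<K$ and that $c_r(\nu,\lambda)$ is finite. Note that $p^r\geq n$.

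*The group $PGL_n$.* Here $|\nu|=2a(\nu)$ and $|\lambda|=2a(\lambda)<2n$. So the claim is Lemma 3.2.2.

*The group $SL_n$.* Choose representatives $\nu,\lambda\in\mathbb Z^n$ of least norm. Then
$$\operatorname{Ext}^\bullet_{SL_n}(V(\nu)^{(r)},H^0(\lambda))\cong\operatorname{Ext}^\bullet_{GL_n}(V(\nu)^{(r)},H^0(\lambda+c\mathbf 1)),$$
where the integer $c$ is determined by $p^r\Sigma(\nu)=\Sigma(\lambda)+cn$. Applying the graph automorphism if necessary, we may assume that $c\geq0$.

If $c=0$, then $\Sigma(\lambda)$ is a multiple of $p^r$ of absolute value less than $p^r$. Hence $\Sigma(\lambda)=\Sigma(\nu)=0$, and Lemma 3.2.2 applies. If $c>0$, then $\lambda+c\mathbf 1$ has at least $n-|\lambda|$ positive entries. The weights of $V(\nu)^{(r)}$ have at most $|\nu|$ positive entries, and Lemma 2.3.2 applies.

*Types $B_n$, $C_n$ and $D_n$.* If $|\nu|\geq n/2$, then (3.2.1) follows from (3.1.1). So assume that $|\nu|<n/2$. Then $\nu\in\mathbb Z^n$. Since $\lambda-p^r\nu$ lies in the root lattice, also $\lambda\in\mathbb Z^n$. As $|\lambda|<n$, the weight $\lambda$ has a zero entry. It is therefore a partition, of size $|\lambda|$ with $0<|\lambda|<p^r$.

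Let $P=LU_P\supset B$ be the parabolic subgroup whose Levi factor has roots $\epsilon_i-\epsilon_j$. The group $L$ is $GL_n$, or a central extension of $GL_n$ by $\mu_2$. All the modules below have weights in $\mathbb Z^n$, so we may compute extensions over $GL_n$. We have
$$\operatorname{Ext}^i_G(V(\nu)^{(r)},H^0(\lambda))\cong\operatorname{Ext}^i_P(V(\nu)^{(r)},H^0_L(\lambda)).$$
Filter the $P$-module $V(\nu)$ by the weights of the connected centre of $L$. The group $U_P$ acts trivially on the factors, and they have Weyl filtrations for $L$ [Jan03, II.4.24].

Suppose that the Ext group above is non-zero. By the LHS spectral sequence for $U_P\lhd P$, there are $j\leq i$ and a weight $\eta$ of $V(\nu)$, dominant for $L$, such that
$$\operatorname{Ext}^{i-j}_{GL_n}\big(V_L(\eta)^{(r)},\ H^j(U_P,k)\otimes H^0_L(\lambda)\big)\neq0.$$
The weights of $H^j(U_P,k)$ are sums of roots of the form $\epsilon_l+\epsilon_m$, $2\epsilon_l$ or $\epsilon_l$. So this is a polynomial module. Apply Lemma 3.2.1 with $N'=H^0_L(\lambda)$. It gives $i\geq n-a(\eta)\geq n-|\nu|$. ∎

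### 3.3. The vanishing theorem

The estimate (3.2.1) cannot usefully be summed along a chain of weights, because $|\nu|$ enters with the wrong sign. A few further Frobenius twists correct the sign, at a cost which decreases geometrically.

**Theorem 3.3.1.** *Let $r\geq0$ and $\nu,\lambda\in X_+$, with $\lambda\neq0$. Then*
$$c_r(\nu,\lambda)\geq D(r)+|\nu|-|\lambda|.$$

*Proof.* We first show, by induction on $u\geq0$, that
$$c_{s+u}(\nu,\lambda)\geq K(1-\vartheta^u)+|\nu|-|\lambda| \tag{3.3.1}$$
for all $\nu$ and all $\lambda\neq0$. For $u=0$, this follows from (3.1.1).

Assume (3.3.1) for $u$, and let $\eta\in X_+$. Both (3.3.1) and (3.2.1) bound $c_{s+u}(\eta,\lambda)$ from below. Take $\vartheta$ times the first bound plus $1-\vartheta$ times the second. Since $2\vartheta-1=1/p$, we obtain
$$c_{s+u}(\eta,\lambda)\geq K(1-\vartheta^{u+1})+|\eta|/p-|\lambda|.$$
On the other hand, $c_1(\nu,\eta)\geq|\nu|-|\eta|/p$, by (3.1.1). Adding these two inequalities and using (3.0.1) proves (3.3.1) for $u+1$.

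Now write $r=l(s+u)+r'$, where $l=\lfloor r/(s+u)\rfloor$. By (3.0.1), $c_r(\nu,\lambda)$ is at least
$$c_{r'}(\nu,\eta_l)+\sum_{j=1}^lc_{s+u}(\eta_j,\eta_{j-1})$$
for some non-zero weights $\eta_0=\lambda,\eta_1,\dots,\eta_l$. Apply (3.1.1) to the first term and (3.3.1) to the others. The intermediate norms cancel, and what remains is $lK(1-\vartheta^u)+|\nu|-|\lambda|$. ∎

**Corollary 3.3.2.** *If $\lambda\neq0$, then $H^i(G_r,H^0(\lambda))=0$ for $i<D(r)-|\lambda|$.*

*Proof.* Suppose that the cohomology is not identically zero, and let $i$ be the least degree in which it is non-zero. Some $V(\nu)^{(r)}$ maps non-trivially to $H^i(G_r,H^0(\lambda))$. The LHS spectral sequence for $G_r\lhd G$ gives $c_r(\nu,\lambda)=i$, and Theorem 3.3.1 applies. ∎

## 4. Bounding cohomology for the finite classical groups

### 4.1. Comparison with the algebraic group

**Theorem 4.1.1.** *Let $M$ be a finite-dimensional $G$-module. Suppose that $r=e+f$, where $e,f\geq0$ and $p^f\geq|M|+1$. Then restriction gives an isomorphism*
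$$H^i(G,M^{(e)})\cong H^i(G(\sigma),M^{(e)})\cong H^i(G(\sigma),M)\qquad\text{for }i<D(e).$$

*Proof.* The second isomorphism holds because $F$ is an automorphism of $G(\sigma)$. For the first, Theorem 2.2.2 reduces us to showing that
$$H^i\big(G,M^{(e)}\otimes H^0(\nu)\otimes H^0(\nu^*)^{(\sigma)}\big)=0$$
for $\nu\neq0$ and $i<D(e)$. This group is
$$\operatorname{Ext}^i_G\big((V(\nu')^{(f)}\otimes M^*)^{(e)},H^0(\nu)\big),$$
where $\nu'$ is the image of $\nu$ under $\theta$, so that $|\nu'|=|\nu|$.

Suppose that it is non-zero. By Lemma 2.2.1, there are $\eta\neq0$ and $j\geq c_e(\eta,\nu)$ with
$$\operatorname{Ext}^{i-j}_G(V(\nu')^{(f)},M\otimes H^0(\eta))\neq0.$$
Theorem 3.3.1 and Proposition 3.1.2 give
$$j\geq D(e)+|\eta|-|\nu|,\qquad i-j\geq|\nu|-\frac{|M|+|\eta|}{p^f}.$$
Adding these and using $|\eta|\geq1$, we find that
$$i\geq D(e)+1-\frac{|M|+1}{p^f}\geq D(e).\qquad∎$$

**Corollary 4.1.2.** *We have $H^i(G(\sigma),k)=0$ for $0<i<D(r)$. Thus (1.0.2) holds, and twice that bound holds for $GL_n(\mathbb F_q)$. If $s\to\infty$ and $r/s\to\infty$, then*
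$$d(G(\sigma))\geq(1-o(1))\,\frac{K\log q}{\log n}.$$

*Proof.* Take $M=k$ and $f=0$ in Theorem 4.1.1. The centre of $GL_n(\mathbb F_q)$ has order prime to $p$, so this group has the same cohomology as $PGL_n(\mathbb F_q)$. For the last statement, take $u=\lceil\sqrt s\,\rceil$ in the definition of $D(r)$. ∎

The same bound holds for the finite simple classical groups, since these too are quotients by central subgroups of order prime to $p$.

**Remark 4.1.3.** Taking $u=1$ gives $D(e)\geq\frac n4\lfloor e/(s+1)\rfloor$. So generic cohomology in degree $i$ is reached after
$$(s+1)\left\lceil\frac{4(i+1)}n\right\rceil$$
Frobenius twists. The bounds in [CPSvdK, BNP14] are linear in $i$, with a constant which does not decrease with the rank. For fixed $p$ and $i\geq n$, the number above is smaller by a factor of order $n/\log n$.

### 4.2. The special linear groups

In this subsection,
$$n=p^s-1\geq2,\qquad r=st,\qquad q=p^r,\qquad c=\frac{q-1}n=1+p^s+\dots+p^{s(t-1)}.$$
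This agrees with the earlier definition of $s$. Let $E$ be the natural module for $GL_n$. By Shapiro's lemma,
$$H^\bullet(SL_n(\mathbb F_q),k)\cong\bigoplus_{m\bmod q-1}H^\bullet(GL_n(\mathbb F_q),\det{}^m). \tag{4.2.1}$$
We first study the summand with $m=c$.

**Lemma 4.2.1.** *Let $\nu$ and $\lambda$ be dominant weights of $GL_n$ with $\Sigma(\nu)=\Sigma(\lambda)=1$. If $\operatorname{Ext}^i_{GL_n}(V(\nu)^{(s)},H^0(\lambda)\otimes\det)\neq0$, then*
$$i\geq n-1+b(\nu)-b(\lambda).$$

*Proof.* By Lemma 3.1.1, we have $p^s\eta=\lambda+\mathbf 1+\gamma$, where $\gamma$ is a weight of $H^j(U_s,k)$ for some $j\leq i$, and $\nu\leq\bar\eta$. In particular, $\Sigma(\eta)=1$ and $b(\nu)\leq b(\eta)$.

Write $\gamma$ as in (2.1.1). For each index $w$, let $j_w$ be the total degree of the terms whose root has the form $\epsilon_v-\epsilon_w$. Then $\sum_wj_w=j$. By (2.1.2), $\gamma_w\geq-j_wp^s/2$, and hence
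$$j_w\geq-2\eta_w+\frac{2(\lambda_w+1)}{p^s}.$$
With $x^-=\max(-x,0)$, we claim that
$$j_w\geq1-\eta_w+\eta_w^--\lambda_w^-.$$
If $\eta_w\geq1$, the right side is at most $0$. Otherwise it equals $1-2\eta_w-\lambda_w^-$. When $\lambda_w\geq0$, we have $j_w>-2\eta_w$, and the claim follows because $j_w$ is an integer. When $\lambda_w<0$, it follows from $2(\lambda_w+1)/p^s\geq\lambda_w+1$.

Summing over $w$ gives $j\geq n-1+b(\eta)-b(\lambda)$. ∎

**Lemma 4.2.2.** *We have $\operatorname{Ext}^{n-1}_{GL_n}(E^{(s)},E\otimes\det)\neq0$.*

*Proof.* We use the Koszul complex, as in [FS97]. In degree $n+1=p^s$, it is an exact sequence
$$0\to\det\otimes E\to\Lambda^{n-1}E\otimes S^2E\to\dots\to\Lambda^1E\otimes S^nE\to S^{n+1}E\to0.$$
By Lemma 3.2.1,
$$\operatorname{Ext}^{j-1}_{GL_n}(E^{(s)},\Lambda^jE\otimes S^{n+1-j}E)=0\qquad\text{for }1\leq j\leq n-1.$$
So the iterated connecting map
$$\operatorname{Hom}_{GL_n}(E^{(s)},S^{n+1}E)\to\operatorname{Ext}^{n-1}_{GL_n}(E^{(s)},\det\otimes E)$$
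is injective. Its source contains the map $x\mapsto x^{p^s}$. ∎

**Proposition 4.2.3.** *The group $H^i(GL_n(\mathbb F_q),\det^c)$ is zero for $i<t(n-1)$ and non-zero for $i=t(n-1)$.*

*Proof.* Apply Theorem 2.2.2 to the group $(GL_n)^t$, with factors indexed by $\mathbb Z/t$, and to the Steinberg endomorphism $(g_j)\mapsto(F^s(g_{j-1}))$. The group of fixed points is $GL_n(\mathbb F_q)$, and $\det\boxtimes\dots\boxtimes\det$ restricts to $\det^c$. By the Künneth formula, the factor of the filtration indexed by $(\nu_j)$ contributes
$$\bigotimes_{j\in\mathbb Z/t}\operatorname{Ext}^\bullet_{GL_n}\big(V(\nu_{j+1})^{(s)},H^0(\nu_j)\otimes\det\big). \tag{4.2.2}$$
If this is non-zero, the central characters give $p^s(\Sigma(\nu_{j+1})-1)=\Sigma(\nu_j)-1$ for all $j$. Going once round the cycle, we see that $\Sigma(\nu_j)=1$ for all $j$. So only one coset of the root lattice contributes.

By Lemma 4.2.1, the space (4.2.2) vanishes in degrees less than $t(n-1)$, since the terms $b(\nu_j)$ cancel round the cycle. This proves the first statement.

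The least dominant weight in the coset is $(\epsilon_1,\dots,\epsilon_1)$, so the corresponding factor is a submodule. By Lemma 4.2.2, it has non-zero cohomology in degree $t(n-1)$. The remaining factors have no cohomology in degree $t(n-1)-1$. Hence this cohomology injects into $H^{t(n-1)}(GL_n(\mathbb F_q),\det^c)$. ∎

The other summands of (4.2.1) require a fact about digits. Let $w_r(m)$ be the least number of terms $\pm p^j$ whose sum is congruent to $m$ modulo $p^r-1$.

**Lemma 4.2.4.** *For every integer $m$, we have $w_r(mc)\geq t\,w_s(m)$.*

*Proof.* For $j\in\mathbb Z/r$, let $\xi_j$ be the element of $\frac1n\mathbb Z/\mathbb Z$ with $p^j\xi_j=m/n$. Then $\xi_{j+s}=\xi_j$. Let $\mathcal Y$ be the set of sequences $y=(y_j)_{j\in\mathbb Z/r}$ with $y_j\in\xi_j+\mathbb Z$, and put
$$\omega(y)=\sum_j|py_{j+1}-y_j|.$$
For $y\in\mathcal Y$, the numbers $\delta_j=py_{j+1}-y_j$ are integers, and
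$$\sum_{j=0}^{r-1}\delta_jp^j=(q-1)y_0\equiv mc\pmod{q-1}.$$
Conversely, any integers $\delta_j$ with $\sum_j\delta_jp^j\equiv mc$ arise in this way, from $y_j=(q-1)^{-1}\sum_{l=0}^{r-1}\delta_{j+l}p^l$. Thus $w_r(mc)$ is the minimum of $\omega$ on $\mathcal Y$.

The set $\mathcal Y$ is closed under pointwise minimum and maximum. Convexity of the absolute value gives
$$\omega(\min(y,y'))+\omega(\max(y,y'))\leq\omega(y)+\omega(y').$$
So the pointwise minimum of two minimisers is a minimiser. Starting from any minimiser, take the pointwise minimum of its shifts by multiples of $s$. This is a minimiser of period $s$. One period represents $m$ modulo $p^s-1$, and so contributes at least $w_s(m)$. ∎

**Theorem 4.2.5.** *Let $n=p^s-1\geq2$ and $q=p^{st}$.*

(a) *We have $H^{t(n-1)}(SL_n(\mathbb F_q),k)\neq0$.*

(b) *Suppose that $t=1$, or that $s\geq20$ and $t\geq3$. Then $H^i(SL_n(\mathbb F_q),k)=0$ for $0<i<t(n-1)$.*

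*Proof.* Part (a) follows from (4.2.1) and Proposition 4.2.3.

For (b), fix $0<i<t(n-1)$. A summand of (4.2.1) can be non-zero only if the scalar matrices act trivially on the coefficients. So we need only consider the characters $\det^{mc}$, with $m$ taken modulo $n$. There are three cases.

First, suppose that $m\equiv\pm p^j\pmod n$ for some $j$. A field automorphism, composed if necessary with the inverse transpose, carries $\det^{mc}$ to $\det^c$. The summand vanishes by Proposition 4.2.3.

Next, suppose that $w_s(m)\geq2$. The summand embeds in $(H^i(U(\mathbb F_q),k)\otimes\det^{mc})^{T(\mathbb F_q)}$. If it is non-zero, then there is a sum $\gamma$ as in (2.1.1), with at most $i$ terms, all of whose entries are congruent to $-mc$ modulo $q-1$. Each term contributes a signed power of $p$ to two entries. By Lemma 4.2.4,
$$2i\geq n\,w_r(mc)\geq2nt,$$
which is a contradiction.

Finally, suppose that $m\equiv0\pmod n$, so that the summand is $H^i(GL_n(\mathbb F_q),k)$. If $t=1$, then $q\neq2$, and it vanishes by (1.0.1). Otherwise, apply Corollary 4.1.2 with $u=5$. We have $\vartheta^5<1/4$. Since $s\geq20$ and $t\geq3$, we also have
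$$\left\lfloor\frac{st}{s+5}\right\rfloor\geq\left\lfloor\frac{4t}5\right\rfloor\geq\frac{2t}3.$$
Hence $d(GL_n(\mathbb F_q))\geq2n\cdot\frac34\cdot\frac{2t}3=nt>i$. ∎

In particular, $d(SL_{q-1}(\mathbb F_q))=q-2$ for every prime power $q\geq3$.

**Remark 4.2.6.** (a) Theorem 4.2.5(a) shows that neither the order of growth nor the constant in Corollary 4.1.2 can be improved for the family of all special linear groups. We do not prove a matching upper bound for other values of $n$, for $GL_n(\mathbb F_q)$, or in types $B$, $C$ and $D$.

(b) The bound $D(r)$ is zero when $r\leq s$. In that range, homological stability remains the best available tool.

(c) The restrictions in Theorem 4.2.5(b) are used only for the summand $H^\bullet(GL_n(\mathbb F_q),k)$. We do not know whether they are necessary.

## References

[BNP12a] C. P. Bendel, D. K. Nakano and C. Pillen, *On the vanishing ranges for the cohomology of finite groups of Lie type*, Int. Math. Res. Not. (2012).

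[BNP12b] C. P. Bendel, D. K. Nakano and C. Pillen, *On the vanishing ranges for the cohomology of finite groups of Lie type II*, Proc. Sympos. Pure Math. 86 (2012).

[BNP14] C. P. Bendel, D. K. Nakano and C. Pillen, *Extensions for finite Chevalley groups III: rational and generic cohomology*, Adv. Math. 262 (2014).

[BNP+12] C. P. Bendel, D. K. Nakano, B. J. Parshall, C. Pillen, L. L. Scott and D. I. Stewart, *Bounding extensions for finite groups and Frobenius kernels*, arXiv:1208.6333.

[CPS88] E. Cline, B. Parshall and L. Scott, *Finite dimensional algebras and highest weight categories*, J. Reine Angew. Math. 391 (1988).

[CPSvdK] E. Cline, B. Parshall, L. Scott and W. van der Kallen, *Rational and generic cohomology*, Invent. Math. 39 (1977).

[Don86] S. Donkin, *On Schur algebras and related algebras I*, J. Algebra 104 (1986).

[FFSS] V. Franjou, E. M. Friedlander, A. Scorichenko and A. Suslin, *General linear and functor cohomology over finite fields*, Ann. of Math. 150 (1999).

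[FP83] E. M. Friedlander and B. J. Parshall, *On the cohomology of algebraic and related finite groups*, Invent. Math. 74 (1983).

[Fri76] E. M. Friedlander, *Computations of K-theories of finite fields*, Topology 15 (1976).

[FS97] E. M. Friedlander and A. Suslin, *Cohomology of finite group schemes over a field*, Invent. Math. 127 (1997).

[GKRW] S. Galatius, A. Kupers and O. Randal-Williams, *$E_\infty$-cells and general linear groups of finite fields*, arXiv:1810.11931.

[Hil80] H. L. Hiller, *Cohomology of Chevalley groups over finite fields*, J. Pure Appl. Algebra 16 (1980).

[Jan03] J. C. Jantzen, *Representations of Algebraic Groups*, 2nd ed., Amer. Math. Soc., 2003.

[LS18] A. Lahtinen and D. Sprehn, *Modular characteristic classes for representations over finite fields*, Adv. Math. 323 (2018).

[Qui72] D. Quillen, *On the cohomology and K-theory of the general linear groups over a finite field*, Ann. of Math. 96 (1972).

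[Rad21] A.-C. Radu, *On the cohomology of the Ree groups and kernels of exceptional isogenies*, arXiv:2108.06291.

[Spr15] D. Sprehn, *Nonvanishing cohomology classes on finite groups of Lie type with Coxeter number at most $p$*, J. Pure Appl. Algebra 219 (2015).

[SW20] D. Sprehn and N. Wahl, *Homological stability for classical groups*, Trans. Amer. Math. Soc. 373 (2020).

[Tou18] A. Touzé, *Connectedness of cup products for polynomial representations of $GL_n$ and applications*, Ann. K-Theory 3 (2018).
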